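\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{alg}{Algorithm}
\newcommand{\xd}{x^\dagger}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Adaptive momentum for nonlinear ill-posed equations]{Optimal iterative regularization with adaptive momentum for nonlinear ill-posed equations under the tangential cone condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tangential cone condition with a constant $\eta<1$ is the standard hypothesis for solving a nonlinear ill-posed equation by gradient-type iterations. It guarantees that such iterations regularize and stop after $O(\delta^{-2})$ steps, where $\delta$ is the noise level. Whether it also permits provable acceleration and order-optimal error bounds has remained open. This paper gives a method that achieves both, for every $\eta<1$ and with any strongly convex penalty. The method chooses its stepsize and momentum by minimizing a computable bound on the distance to the unknown solution, and it reduces the nonlinear residual in the metric of a frozen derivative. Without any source condition it converges and uses $o(\delta^{-1})$ operator calls. Under a H\"older source condition of unknown order $\nu$, its error is $O(\delta^{2\bar\nu/(2\bar\nu+1)})$ and its cost is $O(\delta^{-1/(2\bar\nu+1)})$, where $\bar\nu=\min\{\nu,1/2\}$. For every $\nu>0$, we prove that this error is optimal among all methods and that this cost is optimal among linear span methods. We also exhibit a problem on which the Landweber iteration converges only logarithmically, while the new method has error $O(\delta^{1/2})$ at cost $O(\delta^{-1/2})$.
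\end{abstract}

\maketitle

\section{Introduction}

Consider the nonlinear operator equation
\begin{equation}\label{prob}
F(x)=y,
\end{equation}
where $F$ acts between real Hilbert spaces $X$ and $Y$, and only data $y^\delta$ with $\|y^\delta-y\|\le\delta$ are available. Parameter identification and tomography lead to equations of this type, and their solutions usually depend discontinuously on the data \cite{EHN,KNS}. We seek the solution $\xd$ that minimizes a strongly convex penalty $\Theta$. The classical choice is $\Theta(x)=\frac12\|x-x_0\|^2$. Adding an $\ell_1$ or total variation term promotes sparse or piecewise constant solutions.

The basic solver is the Landweber iteration \cite{HNS,JW},
\begin{equation}\label{landweber}
\zeta_{k+1}=\zeta_k-hF'(x_k)^*\big(F(x_k)-y^\delta\big),\qquad x_{k+1}=\nabla\Theta^*(\zeta_{k+1}),
\end{equation}
which is stopped as soon as $\|F(x_k)-y^\delta\|\le\tau\delta$. Its analysis rests on the \emph{tangential cone condition}
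\begin{equation}\label{tcc}
\|F(\tilde x)-F(x)-F'(x)(\tilde x-x)\|\le\eta\,\|F(\tilde x)-F(x)\|,\qquad 0\le\eta<1 .
\end{equation}
This condition yields convergence as $\delta\to0$ and a stopping index $O(\delta^{-2})$. For linear equations much more is true: momentum methods need only the square root of the number of Landweber steps, and they attain the optimal error under source conditions \cite{EHN}. This raises the following question.
\begin{quote}
\emph{Does \eqref{tcc}, for an arbitrary $\eta<1$ and with no further restriction on the nonlinearity, allow an iterative method with order-optimal error and the accelerated cost of the linear theory?}
\end{quote}
The usual proofs of acceleration do not apply. Under \eqref{tcc}, the function $\|F(x)-y^\delta\|^2$ need not be convex, and its gradient need not be Lipschitz continuous.

Our starting point is an idea of Zeng, Han, Su and Xie \cite{ZHSX} for consistent linear constraints. Their momentum vector is a combination of past gradients, so its inner product with the unknown solution can be carried along by a scalar recursion. The stepsize and the momentum parameter can then be chosen by minimizing a bound on the distance to that solution. For \eqref{prob} the inner product is no longer available exactly, but \eqref{tcc} bounds it from one side. We show that this is enough.

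\subsection{Our contribution}
We measure cost in \emph{calls}. A call is one evaluation of $F$, or one product with some $F'(x)$ or $F'(x)^*$. A Landweber step takes two calls.

\begin{itemize}
\item[1.] We answer the question affirmatively (Theorem \ref{thm-main} and Corollary \ref{cor}). For every $\eta<1$, one algorithm converges at cost $o(\delta^{-1})$ and adapts to every variational source condition. Under a H\"older condition of order $\nu$, it has error $O(\delta^{2\bar\nu/(2\bar\nu+1)})$ and cost $O(\delta^{-1/(2\bar\nu+1)})$, where $\bar\nu=\min\{\nu,1/2\}$. The source element need not be small. Only $O(\log^2(1/\delta))$ of the calls evaluate $F$.
\item[2.] We prove matching lower bounds for every $\nu>0$ (Theorem \ref{thm-lower}). In particular, the saturation at $\nu=1/2$ is not a defect of the algorithm. If only \eqref{tcc} is known and $\eta>0$, no method can guarantee an error of smaller order than $\delta^{1/2}$, however large $\nu$ is.
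\item[3.] We show that the Landweber iteration itself has no H\"older rate under \eqref{tcc}, even when $\eta$ is arbitrarily small and all source conditions hold (Proposition \ref{prop-lw}).
\end{itemize}

\subsection{Related work}

\subsubsection{Landweber-type methods}
Hanke, Neubauer and Scherzer \cite{HNS} proved that \eqref{landweber} regularizes for $\eta<1/2$. Their convergence rates require a small source element and a factorization $F'(x)=R_xF'(\xd)$ with $R_x$ close to the identity. Convex penalties are treated in \cite{JW}. Projections onto halfspaces or stripes that contain the solution cover all $\eta<1$ \cite{LS,WS}, but give neither rates nor acceleration under \eqref{tcc} alone.

The two-point gradient methods of Hubmer and Ramlau \cite{HR17} and the adaptive heavy ball method of Jin and Huang \cite{JH} regularize under \eqref{tcc}. Their speed-up is demonstrated numerically and is not proved. Acceleration has been proved when the residual functional is locally convex \cite{HR18}, and for linear equations with a convex penalty \cite{Jin}.

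\subsubsection{Newton-type methods}
These are the closest competitors. Inexact Newton methods with inner Krylov iterations regularize when $\eta$ is small \cite{Hanke,LR}. The iteratively regularized Gauss--Newton method has been analyzed under cone conditions with a small constant in \cite{HW,KP}, with rates under variational source conditions in \cite{HW}. Those analyses do not count the work spent on the subproblems. Inner conjugate gradient steps are counted in \cite{Langer}, under additional assumptions. To the best of our knowledge, no earlier result gives an accelerated cost, or order-optimal rates for an iterative method, on the whole range $\eta<1$.

\subsubsection{Adaptive momentum}
Besides \cite{ZHSX}, minimal-error momentum with a tracked scalar appears in the independent work of Lorenz and Winkler \cite{LW}, and \cite{JH} uses a one-sided recursion for ill-posed problems. We combine it with three further known devices:
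\begin{itemize}
\item projection of a fixed anchor onto two halfspaces, due to Haugazeau \cite{Haug};
\item the averaging scheme of accelerated level methods \cite{Lan,CLOZ}, whose estimate we reuse in Theorem \ref{thm-inner};
\item the principle of the residual method \cite{GHS}, that a point with small residual and $\Theta(x)\le\Theta(\xd)$ has small error.
\end{itemize}
Landweber iterations preconditioned in a Hilbert scale are studied in \cite{EN}. The step that opens the whole range $\eta<1$ here is Theorem \ref{thm-outer}, which builds the preconditioner from one frozen derivative and finds its degree adaptively.

\subsection{Organization}
Section 2 collects the assumptions and their first consequences. Section 3 develops the momentum method for a linearized equation. Section 4 treats the nonlinear equation and states the main theorem. Section 5 contains the lower bounds and the comparison with the Landweber iteration, and Section 6 concludes. The longer proofs are in the appendix.

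\section{Preliminaries}

\subsection{Notations}
We write $r(x)=F(x)-y^\delta$. For a bounded self-adjoint operator $M$ with a bounded positive inverse, $\|v\|_M^2=\ip{v}{Mv}$. The Chebyshev polynomial of the first kind of degree $n$ is $T_n$. Throughout, $\delta>0$ and
\[
\Lambda=\frac{1+\eta}{1-\eta},\qquad \tau>\Lambda,\qquad \gamma=1-\eta-\frac{1+\eta}{\tau}>0,\qquad c_\eta=\frac5{1-\eta}.
\]
The letter $C$ denotes constants that depend only on $\eta$ and $\tau$.

\subsection{Convex analysis and regularization basics}

\begin{assumption}\label{ass}
\begin{itemize}
\item[(1)] The penalty $\Theta:X\to[0,\infty]$ is lower semicontinuous and $1$-strongly convex, and $\Theta(x_0)=0$.
\item[(2)] There is a solution $\xd$ of \eqref{prob} with $0<R:=\sqrt{2\Theta(\xd)}<\infty$. It minimizes $\Theta$ among the solutions in the ball $\cB=\{x:\|x-\xd\|\le3R\}$.
\item[(3)] The map $F$ is defined on $\cB$. There are linear operators $F'(x)$ with $\|F'(x)\|\le B$ such that \eqref{tcc} holds for all $x,\tilde x\in\cB$.
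\end{itemize}
\end{assumption}

Assumption \ref{ass} is in force in Sections 2--4. No continuity of $x\mapsto F'(x)$ is required. The algorithm uses $\eta$, $B$, $\tau$ and $\delta$, but not $R$.

By strong convexity, the conjugate $\Theta^*$ is finite and continuously differentiable, and $\nabla\Theta^*(0)=x_0$. If $z=\nabla\Theta^*(\zeta)$, then the Bregman distance satisfies
\begin{equation}\label{breg}
D_\zeta(z,x):=\Theta(x)-\Theta(z)-\ip{\zeta}{x-z}=\Theta(x)+\Theta^*(\zeta)-\ip{\zeta}{x}\ge\tfrac12\|x-z\|^2 .
\end{equation}
In particular $\|x_0-\xd\|\le R$. For $x,\tilde x\in\cB$, the triangle inequality and \eqref{tcc} give
\begin{gather}
(1-\eta)\|F(\tilde x)-F(x)\|\le\|F'(x)(\tilde x-x)\|\le(1+\eta)\|F(\tilde x)-F(x)\|,\label{equiv}\\
\|r(x)+F'(x)(\xd-x)\|\le\eta\|r(x)\|+(1+\eta)\delta .\label{cyl}
\end{gather}
By \eqref{cyl} and the Cauchy--Schwarz inequality,
\begin{equation}\label{aim}
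\ip{F'(x)^*r(x)}{x-\xd}\ge\gamma\|r(x)\|^2\qquad\text{whenever }\|r(x)\|\ge\tau\delta .
\end{equation}

We describe the smoothness of $\xd$ by the nondecreasing function
\[
\omega(\varepsilon)=\sup\{\Theta(\xd)-\Theta(x):\ x\in\cB,\ \|F(x)-y\|\le\varepsilon\}\in[0,R^2/2].
\]
Any variational source condition \cite{HKPS} on $\cB$ with index function $\varphi$ implies $\omega\le\varphi$.

\begin{lemma}\label{lem-omega}
Let $J_\dagger=F'(\xd)$.
\begin{itemize}
\item[(1)] We have $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.
\item[(2)] If $J_\dagger^*w\in\partial\Theta(\xd)$, then $\omega(\varepsilon)\le2\|w\|\varepsilon$.
\item[(3)] Let $\Theta(x)=\frac12\|x-x_0\|^2$, and suppose that
\begin{equation}\label{source}
\xd-x_0=(J_\dagger^*J_\dagger)^\nu w .
\end{equation}
If $0<\nu\le1/2$, then $\sqrt{\omega(\varepsilon)}\le\|w\|^{1/(2\nu+1)}(2\varepsilon)^{2\nu/(2\nu+1)}$.
\end{itemize}
\end{lemma}

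\begin{proof}
(1) Otherwise there are $\varepsilon_0>0$ and $x_n\in\cB$ with $F(x_n)\to y$ and $\Theta(x_n)\le\Theta(\xd)-\varepsilon_0$. Let $\tilde x\in\cB$ be a weak cluster point. By \eqref{equiv}, $J_\dagger(x_n-\xd)\to0$, so $J_\dagger(\tilde x-\xd)=0$. Using \eqref{equiv} again, $F(\tilde x)=y$. Weak lower semicontinuity gives $\Theta(\tilde x)<\Theta(\xd)$, a contradiction.

For the other two claims, let $x$ be as in the definition of $\omega(\varepsilon)$ and put $e=\xd-x$. Then $\|J_\dagger e\|\le2\varepsilon$ by \eqref{equiv}. Claim (2) follows from $\Theta(\xd)-\Theta(x)\le\ip{w}{J_\dagger e}$. For (3), put $a=\|w\|(2\varepsilon)^{2\nu}$. The interpolation inequality and Young's inequality give
\[
\Theta(\xd)-\Theta(x)=\ip{w}{(J_\dagger^*J_\dagger)^\nu e}-\tfrac12\|e\|^2\le a\|e\|^{1-2\nu}-\tfrac12\|e\|^2\le a^{2/(2\nu+1)}.\qedhere
\]
\end{proof}

\section{Minimal-error momentum for a linearized equation}

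We store a dual vector $\zeta$ together with a scalar $\rho$ that bounds $\ip{\zeta}{\xd}$ from below.

\begin{definition}
Let $(\zeta,\rho)\in X\times\mathbb R$ and $z=\nabla\Theta^*(\zeta)$. The pair is \emph{admissible} if $\ip{\zeta}{z}=\rho$, and either $\ip{\zeta}{\xd}>\rho$ or $(\zeta,\rho)=(0,0)$.
\end{definition}

For an admissible pair, \eqref{breg} gives
\begin{equation}\label{pyth}
\tfrac12\|x-z\|^2\le D_\zeta(z,x)\le\Theta(x)-\Theta(z)\qquad\text{whenever }\ip{\zeta}{x}\ge\rho .
\end{equation}
This applies in particular to $x=\xd$.

Suppose we learn a new inequality $\ip{g}{\xd}<b$. For $\alpha,\beta\ge0$, update the vector and the scalar by the same recursion:
\begin{equation}\label{update}
\zeta^+=\beta\zeta-\alpha g,\qquad \rho^+=\beta\rho-\alpha b,\qquad z^+=\nabla\Theta^*(\zeta^+).
\end{equation}
Then $\ip{\zeta^+}{\xd}\ge\rho^+$. By \eqref{breg}, the new error is at most
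\begin{equation}\label{psi}
D_{\zeta^+}(z^+,\xd)\le\Theta(\xd)+\psi(\alpha,\beta),\qquad \psi(\alpha,\beta):=\Theta^*(\beta\zeta-\alpha g)-\beta\rho+\alpha b .
\end{equation}
The function $\psi$ does not involve $\xd$, so we can choose $\alpha$ and $\beta$ by minimizing it.

\begin{lemma}\label{lem-step}
Let $(\zeta,\rho)$ be admissible and $\ip{g}{\xd}<b$. Then $\psi$ has a minimizer over $\alpha,\beta\ge0$. For any minimizer, $(\zeta^+,\rho^+)$ is admissible and
\[
\ip{g}{z^+}\le b,\qquad \tfrac12\|z^+-z\|^2\le\Theta(z^+)-\Theta(z).
\]
\end{lemma}

\begin{proof}
Put $a_1=b-\ip{g}{\xd}>0$ and $a_2=\ip{\zeta}{\xd}-\rho$. The Fenchel--Young inequality gives $\psi(\alpha,\beta)\ge\alpha a_1+\beta a_2-\Theta(\xd)$. Either $a_2>0$, or $\psi$ does not depend on $\beta$. In both cases a minimizer exists.

At a minimizer, the derivatives $\partial_\alpha\psi=b-\ip{g}{z^+}$ and $\partial_\beta\psi=\ip{\zeta}{z^+}-\rho$ are nonnegative, and $\alpha\,\partial_\alpha\psi+\beta\,\partial_\beta\psi=0$. The last identity says that $\ip{\zeta^+}{z^+}=\rho^+$. Moreover, $\ip{\zeta^+}{\xd}-\rho^+=\alpha a_1+\beta a_2$ is positive unless $(\zeta^+,\rho^+)=(0,0)$. Finally, apply \eqref{pyth} with $x=z^+$.
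\end{proof}

We take the new inequalities from a linearization. Fix $\bar x\in\cB$ and $s\ge\tau\delta$ with $\|r(\bar x)\|\le s$, and set
\[
J=F'(\bar x),\qquad \ell(x)=r(\bar x)+J(x-\bar x).
\]
By \eqref{cyl} and $\tau>\Lambda$, we have $\|\ell(\xd)\|<s$. Since $\frac12\|\ell\|^2$ is convex, every $v\in X$ yields an inequality
\begin{equation}\label{cut}
\ip{g}{\xd}<b,\qquad\text{where}\quad g=J^*\ell(v),\quad b=\ip{g}{v}+\tfrac12\big(s^2-\|\ell(v)\|^2\big).
\end{equation}

\begin{alg}[Minimal-error momentum]\label{alg1}\

\noindent\textbf{Input:} $\bar x$, $s$ and an admissible pair $(\zeta^0,\rho_0)$. Set $u^0=z^0=\nabla\Theta^*(\zeta^0)$ and $k=1$.
\begin{enumerate}
\item[1:] Set $\theta_k=2/(k+1)$ and $v^k=(1-\theta_k)u^{k-1}+\theta_kz^{k-1}$.
\item[2:] Compute $g^k$ and $b_k$ from \eqref{cut} with $v=v^k$.
\item[3:] Obtain $(\zeta^k,\rho_k,z^k)$ from $(\zeta^{k-1},\rho_{k-1})$ by \eqref{update}, with $\alpha,\beta\ge0$ minimizing $\psi$.
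\item[4:] Set $u^k=(1-\theta_k)u^{k-1}+\theta_kz^k$.
\item[5:] If $\|\ell(u^k)\|>2s$, increase $k$ by one and go to Step 1.
\end{enumerate}
\textbf{Output:} $\hat x=u^k$ and $(\zeta,\rho)=(\zeta^k,\rho_k)$.
\end{alg}

Each iteration needs one product with $J^*$ and one with $J$, because $\ell(u^k)$ and $\ell(v^k)$ can be updated by linear combinations.

\begin{remark}
Step 3 makes no call. For $\Theta=\frac12\|\cdot-x_0\|^2$ it is a quadratic program in two variables with a closed-form solution. In general it is a smooth convex problem in two variables, which we assume is solved exactly.

There are two differences from the momentum step of \cite{ZHSX}. The tracked scalar is a bound rather than an exact value. Also, the momentum direction is the total displacement $\zeta$ rather than the last one. The second change keeps $\Theta(z^k)\le\Theta(\xd)$, which is what produces convergence rates.
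\end{remark}

\subsection{Convergence analysis}
The following theorem is proved in Appendix \ref{app1}.

\begin{thm}\label{thm-inner}
Let $\bar x\in\cB$, $s\ge\tau\delta$ and $\|r(\bar x)\|\le s$. Put $G=\Theta(\xd)-\Theta(z^0)$. Algorithm \ref{alg1} stops after at most $1+2B\sqrt G/s$ iterations. Its output pair is admissible, and with $z=\nabla\Theta^*(\zeta)$,
\[
\|\hat x-\xd\|\le\sqrt{2G}\le R,\qquad \|F(\hat x)-y\|\le c_\eta s,\qquad \Theta(\xd)-\Theta(z)\le\omega(c_\eta s).
\]
\end{thm}

\section{Acceleration for the nonlinear equation}

Theorem \ref{thm-inner} turns a point with small residual into a point with small error. It does not reduce the residual, and a tighter tolerance would not suffice. Even for exact data, we only know that $\ell$ can be made as small as $\eta s$. From $\|\ell(x)\|\le\eta s$, condition \eqref{tcc} gives $\|r(x)\|\le2\eta s/(1-\eta)$, which is no contraction when $\eta\ge1/3$. We therefore need a second stage.

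\subsection{Residual reduction in a frozen metric}
The next lemma compares derivatives at different points. The error term is measured in the data space, where it is small.

\begin{lemma}\label{lem-compare}
Let $\hat x\in\cB$, $J=F'(\hat x)$ and $\|u-\xd\|\le2R$. For all $v\in X$,
\[
\|F'(u)v\|\le\Lambda\Big(\|Jv\|+\frac{2\|J(u-\hat x)\|}{R}\|v\|\Big).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\|v\|=R$, so that $u+v\in\cB$. Apply \eqref{equiv} first at $u$ and then at $\hat x$:
\begin{align*}
\|F'(u)v\|&\le(1+\eta)\big(\|F(u+v)-F(\hat x)\|+\|F(u)-F(\hat x)\|\big)\\
&\le\Lambda\big(\|J(u+v-\hat x)\|+\|J(u-\hat x)\|\big)\le\Lambda\big(\|Jv\|+2\|J(u-\hat x)\|\big).\qedhere
\end{align*}
\end{proof}

Thus all relevant derivatives are bounded in the metric $J^*J+\lambda I$, as long as $\lambda$ is not too small. We invert this metric approximately by a polynomial. For $n\ge1$, set
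\[
\lambda_n=\frac{B^2}{n^2},\qquad M_n=J^*J+\lambda_nI,\qquad q_n(t)=\frac1{t+\lambda_n}\left(1-\frac{T_n(1-2t/B^2)}{T_n(1+2/n^2)}\right),
\]
and $P_n=q_n(J^*J)$. The bracket vanishes at $t=-\lambda_n$, so $q_n$ is a polynomial of degree $n-1$. Applying $P_n$ therefore takes $2(n-1)$ calls.

We have $|T_n|\le1$ on $[-1,1]$. Since $T_n$ is convex on $[1,\infty)$ with $T_n(1)=1$ and $T_n'(1)=n^2$, we also have $T_n(1+2/n^2)\ge3$. Hence
\begin{equation}\label{precond}
\tfrac23M_n^{-1}\preceq P_n\preceq\tfrac43M_n^{-1},\qquad\text{that is,}\qquad \tfrac34M_n\preceq P_n^{-1}\preceq\tfrac32M_n .
\end{equation}

The right degree $n$ depends on the unknown error. We find it by tracking a second scalar $\Sigma$, the guaranteed decrease of the squared distance to $\xd$. If $\Sigma$ becomes large, the initial distance must have been large, which proves that $n$ was too small.

\begin{alg}[Residual reduction]\label{alg2}\

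\noindent\textbf{Input:} $\hat x$ and $s$. Set $J=F'(\hat x)$ and $n=1$.
\begin{enumerate}
\item[1:] Start a trial: set $u=\hat x$ and $\Sigma=0$.
\item[2:] If $\|r(u)\|\le s/2$, go to output.
\item[3:] Compute $g=F'(u)^*r(u)$, $d=P_ng$ and $\alpha=\gamma\|r(u)\|^2/\ip{g}{d}$.
\item[4:] Add $\alpha\gamma\|r(u)\|^2$ to $\Sigma$. Then replace $u$ by $u-\alpha d$.
\item[5:] If $\Sigma>200\Lambda^2s^2$, double $n$ and go to Step 1. Otherwise go to Step 2.
\end{enumerate}
\textbf{Output:} $\bar x=u$.
\end{alg}

\begin{thm}\label{thm-outer}
Let $s\ge2\tau\delta$, $E:=\|\hat x-\xd\|\le R$ and $\|F(\hat x)-y\|\le c_\eta s$. All iterates of Algorithm \ref{alg2} lie within distance $2E$ of $\xd$. The algorithm returns a point with $\|r(\bar x)\|\le s/2$ after at most $C(1+BE/s)$ calls. At most $C\log(2+BE/s)$ of them evaluate $F$.
\end{thm}

The proof is in Appendix \ref{app2}.

\subsection{The complete method and its convergence analysis}
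We alternate the two stages and keep the pair $(\zeta,\rho)$ from one level to the next.

\begin{alg}[Accelerated minimal-error regularization]\label{alg3}\

\noindent\textbf{Input:} $y^\delta$, $\delta$, $\eta$, $\tau$ and $B$. Put $s_j=2^j\tau\delta$, and let $m\ge0$ be the least integer with $\|r(x_0)\|\le s_m$. Set $\bar x=x_0$, $(\zeta,\rho)=(0,0)$ and $j=m$.
\begin{enumerate}
\item[1:] Run Algorithm \ref{alg1} on $\bar x$, $s_j$ and $(\zeta,\rho)$ to obtain $\hat x$ and a new pair $(\zeta,\rho)$.
\item[2:] If $j=0$, go to output.
\item[3:] Run Algorithm \ref{alg2} on $\hat x$ and $s_j$ to obtain a new $\bar x$.
\item[4:] Decrease $j$ by one and go to Step 1.
\end{enumerate}
\textbf{Output:} $z^\delta=\nabla\Theta^*(\zeta)$.
\end{alg}

The last linearization point satisfies the discrepancy principle $\|r(\bar x)\|\le\tau\delta$. Our main result is proved in Appendix \ref{app3}.

\begin{thm}\label{thm-main}
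Under Assumption \ref{ass}, for any $\eta<1$ and $\tau>\Lambda$, Algorithm \ref{alg3} is well defined and
\[
\tfrac12\|z^\delta-\xd\|^2\le D_\zeta(z^\delta,\xd)\le\omega(c_\eta\tau\delta).
\]
The number of calls is at most
\begin{equation}\label{cost}
C\sum_{j=0}^m\left(1+\frac{B\sqrt{\omega(2c_\eta s_j)}}{s_j}\right),\qquad\text{where}\quad m\le1+\log_2\Big(1+\frac{BR}{\delta}\Big).
\end{equation}
At most $C\log^2(2+BR/\delta)$ of the calls evaluate $F$.
\end{thm}

\begin{cor}\label{cor}
As $\delta\to0$, Algorithm \ref{alg3} has the following error and cost.
\begin{itemize}
\item[(1)] Without a source condition, $z^\delta\to\xd$ and the cost is $o(\delta^{-1})$.
\item[(2)] If $\omega(\varepsilon)=O(\varepsilon^p)$ with $0<p\le1$, the error is $O(\delta^{p/2})$ and the cost is $O(\delta^{p/2-1})$. The case $p=1$ holds whenever $\partial\Theta(\xd)$ meets the range of $F'(\xd)^*$.
\item[(3)] If $\Theta=\frac12\|\cdot-x_0\|^2$ and \eqref{source} holds for some $\nu>0$, then with $\bar\nu=\min\{\nu,1/2\}$,
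\[
\|z^\delta-\xd\|=O\big(\delta^{2\bar\nu/(2\bar\nu+1)}\big)\qquad\text{and the cost is}\qquad O\big(\delta^{-1/(2\bar\nu+1)}\big).
\]
The implied constants depend only on $\eta$, $\tau$, $\nu$, $B$ and a bound for $\|w\|$.
\end{itemize}
\end{cor}

\begin{proof}
The quantity \eqref{cost} is at most
\[
C(m+1)+\frac{CB}{\delta}\sum_{j\ge0}2^{-j}\sqrt{\omega(2^{j+1}c_\eta\tau\delta)}.
\]
In case (1), the series tends to zero by Lemma \ref{lem-omega}(1) and dominated convergence. In case (2), it is bounded by a multiple of $\delta^{p/2}\sum_j2^{-j/2}$. Case (3) follows from (2) and Lemma \ref{lem-omega}(3). For $\nu>1/2$, note that \eqref{source} implies the same condition of order $1/2$ with a source element of norm at most $B^{2\nu-1}\|w\|$.
\end{proof}

\section{Optimality and comparison with the Landweber iteration}

\subsection{Lower bounds}
Fix $\eta\in(0,1)$ and $\nu>0$. Let $\mathcal P(\eta,\nu)$ be the class of finite-dimensional problems $(F,\xd)$ with the following properties:
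\begin{itemize}
\item $x_0=0$ and $\Theta=\frac12\|\cdot\|^2$;
\item $F$ is smooth and injective, with $\|F'\|\le2$ and \eqref{tcc} on the whole space;
\item $\xd\ne0$ satisfies \eqref{source} with $\|w\|\le2$.
\end{itemize}
A \emph{linear span method} forms its output, and every point and vector used in a call, as a linear combination of $y^\delta$ and the results of earlier calls. On this class, the Landweber iteration, its momentum variants, Newton--CG and Algorithm \ref{alg3} are all linear span methods.

\begin{thm}\label{thm-lower}
There is $c=c(\eta)>0$ with the following properties.
\begin{itemize}
\item[(1)] For $0<\delta\le\eta/18$, every reconstruction method has error at least $c\,\delta^{2\bar\nu/(2\bar\nu+1)}$ for some problem in $\mathcal P(\eta,\nu)$ and some data of noise level $\delta$. This holds even if the method knows $F$ completely.
\item[(2)] For each $k\ge0$ there is a problem in $\mathcal P(\eta,\nu)$ on which, for $y^\delta=y$, every linear span method with at most $k$ calls has error at least $c\,(k+1)^{-2\bar\nu}$.
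\end{itemize}
Hence a linear span method needs at least of order $\delta^{-1/(2\bar\nu+1)}$ calls to guarantee an error $O(\delta^{2\bar\nu/(2\bar\nu+1)})$, and both bounds of Corollary \ref{cor}(3) are sharp.
\end{thm}

For $\nu\le1/2$ these bounds are classical and already hold for linear operators \cite{EHN,Nem}. For $\nu>1/2$ they fail for linear operators. The reason they hold here is that \eqref{tcc} lets us alter the derivative near the solution, so that a source condition of order $1/2$ becomes one of every order. The proof is in Appendix \ref{app4}.

\subsection{Comparison with the Landweber iteration}
It is well known that the rate proofs for \eqref{landweber} need more than \eqref{tcc}. The next example shows that the rates themselves fail. It is proved in Appendix \ref{app5}.

\begin{prop}\label{prop-lw}
For every $\eta\in(0,1/4]$ there is a problem satisfying Assumption \ref{ass} with $\Theta=\frac12\|\cdot-x_0\|^2$, $B=\sqrt2$ and smooth $F$, such that \eqref{source} holds for all $\nu>0$ and the following is true. For any fixed $h\in(0,1/2]$, for $y^\delta=y$ and for all small $\delta$, the Landweber iteration with the discrepancy principle stops at an index $k_*$ with
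\[
k_*\ge\frac{c}{\delta^{2}\log^2(1/\delta)},\qquad \|x_{k_*}-\xd\|\ge\frac{c}{\log(1/\delta)},
\]
where $c>0$ does not depend on $\delta$.
\end{prop}

On the same problem, Algorithm \ref{alg3} has error $O(\delta^{1/2})$ and cost $O(\delta^{-1/2})$.

\section{Concluding remarks}

We have determined the best error, and the best cost within linear span methods, that the tangential cone condition permits under H\"older source conditions. One algorithm attains both for every $\eta<1$. It rests on a tracked bound for the inner product of the momentum with the unknown solution, and on a comparison of derivatives in a frozen metric.

The results have some limitations. The ball in Assumption \ref{ass} is larger, by a constant factor, than the one needed for the Landweber iteration. The constant $C$ is large, it has not been optimized, and it grows as $\eta\to1$. We report no numerical experiments. Our method reuses a derivative over many steps, and we do not decide whether the methods of \cite{HR17,JH}, which relinearize at every step, are accelerated under \eqref{tcc}. It would also be interesting to obtain a randomized Kaczmarz version for large systems of equations.

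\appendix

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm-inner}}\label{app1}

By \eqref{cut} and Lemma \ref{lem-step}, every pair $(\zeta^k,\rho_k)$ is admissible and $\Theta(z^k)$ is nondecreasing. Thus \eqref{pyth} gives
\begin{equation}\label{zk}
\tfrac12\|z^k-\xd\|^2\le\Theta(\xd)-\Theta(z^k)\le G\le R^2/2 .
\end{equation}

Let $\phi=\frac12\|\ell\|^2$, and let $l_k(x)=\phi(v^k)+\ip{g^k}{x-v^k}$ be its tangent at $v^k$. Then $l_k\le\phi$, and the inequality $\ip{g^k}{z^k}\le b_k$ of Lemma \ref{lem-step} means that $l_k(z^k)\le s^2/2$. Since $u^k-v^k=\theta_k(z^k-z^{k-1})$,
\begin{align*}
\phi(u^k)&=l_k(u^k)+\tfrac12\|J(u^k-v^k)\|^2\\
&\le(1-\theta_k)\phi(u^{k-1})+\theta_k\frac{s^2}2+\frac{B^2\theta_k^2}2\|z^k-z^{k-1}\|^2 .
\end{align*}
Put $\Delta_k=\phi(u^k)-s^2/2$ and multiply by $k(k+1)$. We have $k(k+1)(1-\theta_k)=(k-1)k$ and $k(k+1)\theta_k^2\le4$. By Lemma \ref{lem-step},
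\[
k(k+1)\Delta_k\le(k-1)k\,\Delta_{k-1}+4B^2\big(\Theta(z^k)-\Theta(z^{k-1})\big).
\]
Summing and using $\Theta(z^k)\le\Theta(\xd)$ gives $k(k+1)\Delta_k\le4B^2G$. If the algorithm does not stop at iteration $k$, then $\Delta_k>\frac32s^2$, and hence $k<2B\sqrt G/s$. This proves the iteration bound.

Since $\theta_1=1$, the output $\hat x$ is a convex combination of $z^1,\dots,z^k$. Therefore $\Theta(\hat x)\le\Theta(z)$, and \eqref{zk} gives $\|\hat x-\xd\|\le\sqrt{2G}\le R$. Next, $\|J(\hat x-\bar x)\|\le\|\ell(\hat x)\|+\|r(\bar x)\|\le3s$. By \eqref{equiv},
\[
\|F(\hat x)-y\|\le\frac{3s}{1-\eta}+s+\delta\le c_\eta s .
\]
Finally, $\Theta(\xd)-\Theta(z)\le\Theta(\xd)-\Theta(\hat x)\le\omega(c_\eta s)$. \qed

\subsection{Proof of Theorem \ref{thm-outer}}\label{app2}

Put $\sigma=\|J(\hat x-\xd)\|$. By \eqref{equiv}, $\sigma\le(1+\eta)c_\eta s=5\Lambda s$. We show by induction that every trial satisfies
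\begin{equation}\label{inv}
\sigma^2\le\lambda_nE^2 .
\end{equation}
For $n=1$ this holds because $\|J\|\le B$. Consider a trial that satisfies \eqref{inv}, and drop the index $n$ from $\lambda_n$, $M_n$ and $P_n$.

\textbf{Step 1: the iterates stay close to $\xd$.} We claim that throughout the trial
\begin{equation}\label{fejer}
\|u-\xd\|_{P^{-1}}^2+\Sigma\le\|\hat x-\xd\|_{P^{-1}}^2\le\tfrac32(\lambda E^2+\sigma^2).
\end{equation}
The second inequality follows from \eqref{precond}, and the first holds at the start of the trial. Whenever \eqref{fejer} holds, \eqref{precond} and \eqref{inv} give
\begin{equation}\label{close}
\|J(u-\xd)\|^2+\lambda\|u-\xd\|^2=\|u-\xd\|_M^2\le2(\lambda E^2+\sigma^2)\le4\lambda E^2 .
\end{equation}
In particular $\|u-\xd\|\le2E\le2R$, so $u\in\cB$. If a step is taken from $u$, then $\|r(u)\|>s/2\ge\tau\delta$. Thus \eqref{aim} applies, $g\ne0$, and
\begin{align*}
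\|u-\alpha Pg-\xd\|_{P^{-1}}^2&=\|u-\xd\|_{P^{-1}}^2-2\alpha\ip{g}{u-\xd}+\alpha^2\ip{g}{Pg}\\
&\le\|u-\xd\|_{P^{-1}}^2-\alpha\gamma\|r(u)\|^2 .
\end{align*}
The last term is exactly the increment of $\Sigma$, so \eqref{fejer} is preserved.

\textbf{Step 2: a trial has boundedly many steps.} By \eqref{close} and \eqref{inv},
\[
\|J(u-\hat x)\|\le2\sqrt\lambda E+\sigma\le3\sqrt\lambda R .
\]
Lemma \ref{lem-compare} then gives, for all $v\in X$,
\[
\|F'(u)v\|\le\Lambda\big(\|Jv\|+6\sqrt\lambda\|v\|\big)\le\sqrt{37}\,\Lambda\|v\|_M .
\]
Consequently,
\[
\ip{g}{Pg}\le\frac43\ip{g}{M^{-1}g}=\frac43\sup_{v\ne0}\frac{\ip{r(u)}{F'(u)v}^2}{\|v\|_M^2}\le50\Lambda^2\|r(u)\|^2 .
\]
Each step therefore increases $\Sigma$ by
\[
\frac{\gamma^2\|r(u)\|^4}{\ip{g}{Pg}}\ge\frac{\gamma^2\|r(u)\|^2}{50\Lambda^2}>\frac{\gamma^2s^2}{200\Lambda^2}.
\]
Hence the trial ends after at most $N=\lceil(200\Lambda^2/\gamma)^2\rceil$ steps.

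\textbf{Step 3: the degree stays bounded.} Suppose that the trial is abandoned. By \eqref{fejer},
\[
200\Lambda^2s^2<\Sigma\le\tfrac32\big(\lambda_nE^2+25\Lambda^2s^2\big),
\]
so $\lambda_nE^2>100\Lambda^2s^2$. Therefore $\lambda_{2n}E^2>25\Lambda^2s^2\ge\sigma^2$. This is \eqref{inv} for the next trial, and it also shows that $2n<BE/(5\Lambda s)$.

Thus every degree used is at most $n_*=\max\{1,BE/(5\Lambda s)\}$. There are at most $1+\log_2n_*$ trials, and the last one ends with $\|r(u)\|\le s/2$. A trial of degree $n$ makes at most $2nN+1$ calls, of which at most $N+1$ evaluate $F$. The degrees sum to at most $2n_*$, which proves both counts. \qed

\subsection{Proof of Theorem \ref{thm-main}}\label{app3}

We claim that whenever Step 1 of Algorithm \ref{alg3} is entered with index $j$, the pair $(\zeta,\rho)$ is admissible and
\begin{equation}\label{level}
\bar x\in\cB,\qquad \|r(\bar x)\|\le s_j,\qquad G_j:=\Theta(\xd)-\Theta(\nabla\Theta^*(\zeta))\le\omega(2c_\eta s_j).
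\end{equation}
For $j=m$ this holds because $\bar x=\nabla\Theta^*(0)=x_0\in\cB$ and $\|F(x_0)-y\|\le s_m+\delta\le2s_m$.

Assume \eqref{level}. By Theorem \ref{thm-inner}, Step 1 makes at most $C(1+B\sqrt{G_j}/s_j)$ calls. It returns an admissible pair with $\Theta(\xd)-\Theta(\nabla\Theta^*(\zeta))\le\omega(c_\eta s_j)$, and a point $\hat x$ with
\[
\|\hat x-\xd\|\le\sqrt{2G_j}\le R,\qquad \|F(\hat x)-y\|\le c_\eta s_j .
\]
If $j\ge1$, then $s_j\ge2\tau\delta$ and Theorem \ref{thm-outer} applies. Step 3 makes at most $C(1+B\sqrt{G_j}/s_j)$ calls and returns $\bar x\in\cB$ with $\|r(\bar x)\|\le s_{j-1}$. Since $s_j=2s_{j-1}$, this gives \eqref{level} for $j-1$.

At $j=0$ we obtain $\Theta(\xd)-\Theta(z^\delta)\le\omega(c_\eta\tau\delta)$, and \eqref{pyth} gives the error bound. Summing the costs over $j$ gives the first part of \eqref{cost}.

By \eqref{equiv}, $\|r(x_0)\|\le\delta+BR/(1-\eta)$. If $m\ge1$, then $s_{m-1}<\|r(x_0)\|$. Since $\tau(1-\eta)>1$, this yields $2^{m-1}<1+BR/\delta$. Finally, each of the $m+1$ levels evaluates $F$ at most $C\log(2+BR/\delta)$ times. \qed

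\subsection{Proof of Theorem \ref{thm-lower}}\label{app4}

The following lemma handles the case $\nu>1/2$.

\begin{lemma}\label{lem-hide}
Let $A$ be an invertible matrix with $\|A\|\le1$. Let $\xd=A^*w\ne0$ and $p=A\xd$, and suppose that $\|w-p\|\le\frac\eta9\|p\|$. For every neighborhood $U$ of $\xd$ there is a smooth injective map $F$ that satisfies \eqref{tcc} and $\|F'\|\le2$ everywhere, such that
\[
F(\xd)=A\xd,\qquad F'(\xd)^*F'(\xd)\,\xd=\xd,
\]
and $F(x)=Ax$, $F'(x)=A$ for all $x\notin U$.
\end{lemma}

In particular, \eqref{source} then holds with $x_0=0$ for every $\nu$, with source element $\xd$.

\begin{proof}
There is a symmetric matrix $S$ with $Sp=w-p$ and $\|S\|\le\eta/9$, namely a multiple of a reflection or of the identity. Let $Q=(I+S)^{1/2}$, so that $\|Q-I\|\le\eta/9$. Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ near $0$, $\chi=0$ on $[1,\infty)$ and $|\chi'|\le2$. For $\varrho>0$, set
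\[
\Phi(q)=q+\chi\big(\|q-p\|/\varrho\big)(Q-I)(q-p),\qquad F(x)=\Phi(Ax).
\]
Then $\|\Phi'(q)-I\|\le3\|Q-I\|\le\eta/3$ for all $q$. Hence $\Phi$ is injective, $\|F'\|\le2$, and
\[
\|\Phi(\tilde q)-\Phi(q)-\Phi'(q)(\tilde q-q)\|\le\frac{2\eta}3\|\tilde q-q\|\le\frac{2\eta/3}{1-\eta/3}\|\Phi(\tilde q)-\Phi(q)\| .
\]
The last factor is at most $\eta$, which proves \eqref{tcc}. For small $\varrho$, the map $F$ differs from $A$ only on a compact subset of $U$. Finally, $F'(\xd)=QA$, so $F'(\xd)^*F'(\xd)\xd=A^*(I+S)p=A^*w=\xd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Put $\epsilon=\eta/18$.

(1) Let $t=(\delta/\epsilon)^{1/(2\bar\nu+1)}\le1$, and set
\[
A=\operatorname{diag}(1,t),\qquad x_1=(1,0),\qquad x_2=(1,\epsilon t^{2\bar\nu}).
\]
If $\nu\le1/2$, take $F=A$. Then $x_1$ and $x_2$ satisfy \eqref{source} with source elements $(1,0)$ and $(1,\epsilon)$.

If $\nu>1/2$, then $x_2=A^*w$ with $w=(1,\epsilon)$. With $p=Ax_2$ we have $\|w-p\|\le\epsilon\le\epsilon\|p\|$. Take $F$ from Lemma \ref{lem-hide}, applied at $x_2$ with $x_1\notin U$. Both points are then fixed by the respective matrices $F'(x_i)^*F'(x_i)$, and both have norm at most $2$.

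In either case $(F,x_1)$ and $(F,x_2)$ belong to $\mathcal P(\eta,\nu)$, and $\|F(x_1)-F(x_2)\|=\epsilon t^{2\bar\nu+1}=\delta$. The data $y^\delta=F(x_1)$ are compatible with both problems. On one of them the error is at least
\[
\tfrac12\epsilon t^{2\bar\nu}\ge\tfrac12\epsilon\,\delta^{2\bar\nu/(2\bar\nu+1)}.
\]

(2) Let $n=2k+2$, and let $e_0,\dots,e_n$ be the standard basis of $\mathbb R^{n+1}$. Let $D$ be the $n\times n$ matrix with $(Dv)_1=v_1$ and $(Dv)_i=v_i-v_{i-1}$ for $i\ge2$. Then $\|D\|\le2$ and $\|D^{-1}\|\le n$. Set
\[
A=\operatorname{diag}(1,D/2),\qquad \xd=e_0+\frac{\epsilon\,(2n)^{-2\bar\nu}}{\sqrt n}\,(e_1+\dots+e_n).
\]
Since $\|A^{-1}\|\le2n$, we have $\|(A^*A)^{-\bar\nu}\xd\|^2\le1+\epsilon^2$. If $\nu\le1/2$, take $F=A$.

If $\nu>1/2$, then $w=(A^*)^{-1}\xd$ and $p=A\xd$ both lie within distance $\epsilon$ of $e_0$, and $\|p\|\ge1$. Hence $\|w-p\|\le\frac\eta9\|p\|$. Take $F$ from Lemma \ref{lem-hide}, with $U$ disjoint from $\operatorname{span}\{e_0,\dots,e_{n-1}\}$. In either case $(F,\xd)\in\mathcal P(\eta,\nu)$.

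Let $V_i=\operatorname{span}\{e_0,\dots,e_i\}$. Then $y=A\xd\in V_1$, and both $A$ and $A^*$ map $V_i$ into $V_{i+1}$ for $i<n$. On $V_{n-1}$ we have $F=A$ and $F'=A$. By induction, every vector that a linear span method can form after $k$ calls lies in $V_{k+1}$. Its output therefore misses the last $n/2$ coordinates of $\xd$, and the error is at least
\[
\frac{\epsilon\,(2n)^{-2\bar\nu}}{\sqrt2}\ge\frac{\epsilon}{4\sqrt2}\,(k+1)^{-2\bar\nu}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop-lw}}\label{app5}

Let $X=Y=\mathbb R\times\ell^2$, $K=\operatorname{diag}(2^{-i})_{i\ge1}$ and $a=(\epsilon/i)_{i\ge1}$, where $\epsilon>0$ is small. Define
\[
F(t,v)=\Big(\frac{t}{b(v)},\,Kv\Big),\qquad b(v)=1+\ip{a}{v},\qquad \xd=0,\qquad x_0=(1,0).
\]
Then $y=0$, $R=1$, and $\xd$ is the only solution. Moreover $F'(\xd)=\operatorname{diag}(1,K)$. Thus $\xd-x_0$ is fixed by $F'(\xd)^*F'(\xd)$, and \eqref{source} holds for all $\nu$.

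Write $b=b(v)$ and $\tilde b=b(\tilde v)$. The first component of $F'(x)(\tilde x-x)$ is
\[
\frac{\tilde t-t}{b}-\frac{t(\tilde b-b)}{b^2}=\frac{\tilde b}{b}\Big(\frac{\tilde t}{\tilde b}-\frac tb\Big),
\]
and the second component of $F$ is linear. Hence \eqref{tcc} holds on $\cB$ with constant $\sup|\tilde b/b-1|$. For small $\epsilon$ this constant is at most $\eta$, and on $\cB$ we have $b>0$ and $\|F'\|^2\le2$.

Let $x_k=(t_k,v_k)$ be the Landweber iterates for $y^\delta=0$. By \eqref{tcc}, $\eta\le1/4$ and $h\le1/2$,
\[
\|x_{k+1}\|^2\le\|x_k\|^2-2h(1-\eta)\|F(x_k)\|^2+2h^2\|F(x_k)\|^2\le\|x_k\|^2-\tfrac h2\|F(x_k)\|^2 .
\]
So the iterates stay in $\cB$, and $1\le k_*\le2/(h\tau^2\delta^2)$ when $\tau\delta<1$. The second component obeys
\[
v_{k+1}=(I-hK^2)v_k+h\,\frac{t_k^2}{b(v_k)^3}\,a,\qquad v_1=ha .
\]
All coefficients here are nonnegative. Thus the $i$-th entry of $v_k$ is at least $(h\epsilon/i)(1-h4^{-i})^{k-1}$ for $k\ge1$.

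Choose the least $i\ge1$ with $4^i\ge k$. Then $(1-h4^{-i})^{k-1}\ge1-h\ge\frac12$, $2^i\le2\sqrt k$ and $i\le1+\log_4k$. Hence, for some $c_1>0$ and all $k\ge1$,
\[
\|x_k-\xd\|\ge\frac{c_1}{\log(k+1)},\qquad \|F(x_k)\|\ge\|Kv_k\|\ge\frac{c_1}{\sqrt k\,\log(k+1)} .
\]
Take $k=k_*$. Since $\log(k_*+1)=O(\log(1/\delta))$ and $\|F(x_{k_*})\|\le\tau\delta$, both claims follow. \qed

\end{document}
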